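# The corrector in an age-structured model with mutations. A counterexample and a short proof of the corrected bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a population structured by age and by a trait subject to small mutations. Nordmann and Perthame write its density as an exponential times a corrector. Their main theorem states that the corrector is bounded from above and below on every bounded time interval. We show that this statement is false: either bound can fail when the characteristics of the limiting Hamilton-Jacobi equation focus. We then prove a corrected version from one comparison lemma for two scalar equations. The claimed bounds hold as long as the Hamilton-Jacobi solution is smooth. At all times, the corrector and its inverse are controlled by a power of the second differences of this solution, and by a power of $1/\varepsilon$. The concentration of the population remains valid.

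**AMS Class. No:** 35B40, 35F21, 35Q92, 49L25.

## 1 Introduction

### 1.1 Main results

For $0<\varepsilon\le1$, let $m_\varepsilon(t,x,y)$ be the density of individuals of age $x\ge0$ and trait $y\in\mathbb R^n$, governed by

$$
\begin{cases}
\varepsilon\partial_tm_\varepsilon+\partial_x[A(x,y)m_\varepsilon]+(\rho_\varepsilon(t)+d(x,y))m_\varepsilon=0,\qquad \rho_\varepsilon=\iint m_\varepsilon\,dx\,dy,\\
A(0,y)m_\varepsilon(t,0,y)=\iint M(z)\,b(x,y+\varepsilon z)\,m_\varepsilon(t,x,y+\varepsilon z)\,dx\,dz.
\end{cases}\tag{1.1}
$$

We recall the construction of Nordmann and Perthame [NP]. Set

$$
\tau(x,y)=\int_0^x\frac{dx'}{A},\qquad \pi(x,y)=\frac1A\exp\Big(-\int_0^x\frac dA\,dx'\Big),\qquad F(y,\lambda)=\int_0^\infty b\,\pi\,e^{\lambda\tau}dx .
$$

For $\eta>0$, the eigenelements $(\Lambda,Q)$ are given by

$$
F(y,\Lambda(y,\eta))=1/\eta,\qquad Q(x,y,\eta)=\eta\,\pi\,e^{\Lambda(y,\eta)\tau}.
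$$

They satisfy $\partial_x[AQ]+dQ=\Lambda Q$, $AQ|_{x=0}=\eta$ and $\int bQ\,dx=1$. The ansatz $U_\varepsilon$ starts from a datum $U^0_\varepsilon$ and solves

$$
\partial_tU_\varepsilon=-\Lambda(y,\eta_\varepsilon[U_\varepsilon]),\qquad \eta_\varepsilon[f]:=\int M(z)\,e^{\frac{f(t,y+\varepsilon z)-f(t,y)}\varepsilon}dz .\tag{1.2}
$$

The corrector $p_\varepsilon$ is defined by

$$
m_\varepsilon=p_\varepsilon\exp\frac{U_\varepsilon-\int_0^t\rho_\varepsilon}{\varepsilon}.
$$

The limiting equation is

$$
\partial_tU=H(y,\nabla U),\qquad H(y,r):=-\Lambda(y,\hat M(r)),\qquad \hat M(r):=\int M(z)e^{r\cdot z}dz .\tag{1.3}
$$

We denote by $U$ its viscosity solution with datum $U^0=\lim U^0_\varepsilon$, and we put $\eta(t,y)=\hat M(\nabla U)$.

The main result of [NP], Theorem 1.2 there, makes two assertions for every $T>0$. First, $p_\varepsilon$ and $\int p_\varepsilon dx$ are bounded from above and below, uniformly in $\varepsilon$, $t\le T$ and $y$. Second, along a subsequence, $p_\varepsilon$ converges weakly-$\star$ to $\gamma(t,y)Q(x,y,\eta)$ with $\gamma\in L^\infty$.

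**We do not prove this theorem as stated, because it is false.**

**Theorem 1.1 (Unbounded correctors).** *There are two sets of data with $n=1$, Gaussian $M$ and smooth coefficients independent of $y$, which satisfy all the assumptions of [NP] and of section 1.5, with the following property. For some $t_*>0$, $\alpha\ne0$, $C_0$ and some straight line $Y(t)$,*

$$
\limsup_{\varepsilon\to0}\Big|\log\int_0^\infty p_\varepsilon(t,x,Y(t))\,dx-\alpha\log\Big(1-\frac t{t_*}\Big)\Big|\le C_0\qquad\text{for all }0<t<t_* .
$$

*The same holds with $p_\varepsilon(t,x,Y(t))$ in place of the integral, for $x$ in the support of $b$. One set has $\alpha>0$ and violates the lower bound on $[0,t_*]$. The other has $\alpha<0$ and violates the upper bound.*

To state what is true, we introduce the amplitude

$$
\Gamma_\varepsilon(t,y):=\int_0^\infty b\,p_\varepsilon\,dx .
$$

For a function $V$ of $\xi=(t,y)$, we set

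$$
\Theta[V](\xi):=\sup_{0<|h|\le\min(t,1)}\frac{|V(\xi+h)+V(\xi-h)-2V(\xi)|}{|h|^2},
$$

with value $0$ at $t=0$. Let $V_\varepsilon$ be the viscosity solution of (1.3) with datum $U^0_\varepsilon$. We write $f\asymp g$ when $f/g$ lies between two positive constants independent of $\varepsilon,t,x,y$.

**Theorem 1.2 (Bounds and convergence of the corrector).** *Under the assumptions of section 1.5, the following holds.*

1. *For all $t\ge0$, with constants independent of $\varepsilon,t,x,y$,*
$$
c\,\Gamma_\varepsilon\,\pi e^{\underline\Lambda\tau}\le p_\varepsilon\le C\,\Gamma_\varepsilon\,\pi e^{\overline\Lambda\tau},\qquad \int p_\varepsilon\,dx\asymp\Gamma_\varepsilon .
$$

2. *If (1.3) with datum $U^0_\varepsilon$ has a solution on $[0,T]\times\mathbb R^n$ whose first and second derivatives are bounded uniformly in $\varepsilon$, then $\Gamma_\varepsilon\asymp1$ on this strip.*

3. *For every $T$, without any smoothness assumption on $V_\varepsilon$,*
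$$
|\log\Gamma_\varepsilon|\le C_T\log\big(2+\min(\Theta[V_\varepsilon],1/\varepsilon)\big)\qquad\text{on }[0,T]\times\mathbb R^n .
$$

4. *Suppose $\Gamma_\varepsilon$ is uniformly bounded on a measurable set $E\subset[0,T]\times\mathbb R^n$. Along a subsequence, $p_\varepsilon$ converges in $L^\infty$ weak-$\star$, for $(t,y)\in E$ and $x\ge0$, to $\gamma(t,y)Q(x,y,\eta(t,y))$ with $\gamma\in L^\infty(E)$.*

The bounds and the convergence claimed in [NP] thus hold before the first singular time. When the second derivatives of $F$ are bounded, the method of characteristics shows that this time is positive. In Theorem 1.1 it equals $t_*$, so the restriction cannot be removed.

After that time, we still have $\varepsilon^{C_T}\le\Gamma_\varepsilon\le\varepsilon^{-C_T}$ for $\varepsilon\le1/2$. If $U^0_\varepsilon-U^0$ is constant in $y$, then $\Theta[V_\varepsilon]=\Theta[U]$, and the conclusions of [NP] hold on each set $\{t\le T,\ \Theta[U]\le R\}$. Since $U$ is semi-convex, Alexandrov's theorem shows that these sets cover almost every point as $R\to\infty$.

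The concentration statements that [NP] deduce from their bounds survive.

**Theorem 1.3 (Concentration).** *Under the assumptions of section 1.5, we have $\rho_\varepsilon\asymp1$ on $[0,\infty)$, and $\rho_\varepsilon$ converges weakly-$\star$ to the function $\rho$ defined by $\int_0^t\rho=\sup_yU(t,y)$. Moreover, $m_\varepsilon\to0$ locally uniformly on the set where $U(t,y)<\sup U(t,\cdot)$.*

The canonical equation of [NP] concerns $U$ alone, and we do not return to it.

### 1.2 The model

In (1.1), $A$ is the aging speed, $b$ and $d$ are the birth and death rates, and $\rho_\varepsilon$ accounts for competition. The trait of a newborn differs from that of its parent by a step of order $\varepsilon$.

The Hamilton-Jacobi approach to such models goes back to [DJMP, PB]. The eigenproblem and the factorization used here come from [NPT, NP]. A different construction of a corrector, for the evolution of dispersal, is given in [LLP].

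Our estimates are close in spirit to error bounds for vanishing viscosity. In that setting, the loss of a logarithm near singularities goes back to Fleming [F]. The optimal rate $\varepsilon|\log\varepsilon|$ for uniformly convex Hamiltonians is due to Chaintron and Daudin [CD] and to Cirant and Goffi [CG], who use adjoint equations and entropy bounds. For quadratic Hamiltonians, the almost everywhere rate $\varepsilon$ appears in [QSTY, LTY]. These works concern differential operators, and we use none of their results.

We do borrow several classical devices: monotonicity combined with consistency [BS], comparison of a solution with its translates [CT], the midpoint characterization of semi-convexity [CS], and mollification of a convex equation [K].

### 1.3 A formal presentation of the method

Integrating along the age characteristics removes the variable $x$. Up to the competition factor, the birth rate has the form $e^{W_\varepsilon/\varepsilon}$, where $W_\varepsilon$ solves a scalar equation with delay. Then

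$$
\Gamma_\varepsilon\asymp e^{(W_\varepsilon-U_\varepsilon)/\varepsilon}.
$$

The equations for $U_\varepsilon$ and $W_\varepsilon$ are two monotone approximations of (1.3), each consistent to order $\varepsilon$. While the solution of (1.3) is smooth, both functions stay within $C\varepsilon$ of it. This proves the bounds in that regime, with no derivative of $\eta_\varepsilon[U_\varepsilon]$ to estimate.

The two consistency errors are different, however. Let $\bar s$ and $\Sigma$ be the mean and the variance of $\tau$ under the probability $bQ\,dx$. Formally, the limiting amplitude solves

$$
\partial_t\gamma-\nabla_rH\cdot\nabla\gamma=\frac{\Sigma-\bar s^2}{2\bar s}\,\partial_t^2U\,\gamma .
$$

This is the formal equation of [NP], up to the sign of its last term. Along a characteristic that reaches a focus at time $t_*$, the quantity $\partial_t^2U$ can grow like $(t_*-t)^{-1}$. Then $\gamma$ behaves like a power of $t_*-t$.

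This locates the gap in [NP]. The subsolution in the proof of their Lemma 3.1 requires a bound on $\int_0^T\sup_y|\partial_t\eta_\varepsilon|\,dt$. Their Corollary 2.6 only controls $\int_0^T|\partial_t\sup_y\eta_\varepsilon|\,dt$.

Beyond the singular time, we use a mollification of the Hamilton-Jacobi solution as a barrier. The gain in Jensen's inequality absorbs its second derivatives.

### 1.4 Outline of the paper

Section 2 contains the comparison lemma and states the properties of $U_\varepsilon$. Theorems 1.2, 1.1 and 1.3 are proved in sections 3, 4 and 5. The construction of $U_\varepsilon$ and of its limit is postponed to section 6. No result of [NP] is used.

### 1.5 Assumptions

**Coefficients.** The functions $A\ge\underline A>0$, $b\ge0$ and $d\ge0$ are continuous, $A$ is $C^1$, and $b$ is bounded. For some $\bar x\le\infty$ and $K<\infty$, we have $b=0$ for $x>\bar x$ and $\tau(\bar x,y)\le K$ for all $y$. The kernel $M$ is a probability density with $\hat M<\infty$ everywhere.

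**Dependence on the trait.** On each set $\mathbb R^n\times[-R,R]$, the functions $1/\partial_\lambda F$, $\nabla_yF$ and $\nabla_y\partial_\lambda F$ are bounded, and $D^2_yF$ is bounded from below.

**Initial conditions.** We have $|\nabla U^0_\varepsilon|+|D^2U^0_\varepsilon|\le k^0$, and $U^0_\varepsilon\to U^0$ uniformly. With $\eta^0_\varepsilon=\eta_\varepsilon[U^0_\varepsilon]$,

$$
\underline\Lambda\le\Lambda(y,\eta^0_\varepsilon)\le\overline\Lambda<0,\qquad p_\varepsilon(0,x,y)\asymp Q(x,y,\eta^0_\varepsilon),\qquad\int e^{U^0_\varepsilon/\varepsilon}dy\asymp1 .
$$

These assumptions are stronger than those written in [NP] in three respects:

- The rate $b$ is bounded.
- The bounds on $F$ hold on every bounded $\lambda$-interval, and the Hessian bound holds in all directions.
- Their "smooth convergence" of $U_\varepsilon^0$ is taken to mean uniform convergence with bounded Hessians.

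The counterexamples satisfy both lists.

## 2 Definition and properties of $U_\varepsilon$

Constants $c,C>0$ never depend on $\varepsilon$. They may depend on $T$ when we restrict to $t\le T$.

### 2.1 Two approximations of the Hamilton-Jacobi equation

Let $k(s,y)\,ds$ be the image of $b\pi\,dx$ under $s=\tau(x,y)$. Then $0\le k\le\|b\|_\infty$, $k$ vanishes for $s>K$, and

$$
F(y,\lambda)=\int k\,e^{\lambda s}ds,\qquad\int sk\,ds=\partial_\lambda F(y,0)\ge c .
$$

In particular, $F\le C/|\lambda|$ for $\lambda<0$ and $F\ge c\lambda$ for $\lambda>0$. Hence $\Lambda(y,\eta)$ is defined for all $\eta>0$. It is bounded and Lipschitz in $(y,\eta)$ when $\eta$ stays in a compact subset of $(0,\infty)$.

For a function $X(s,z)$, set

$$
\Phi_y(X)=\log\iint k(s,y)M(z)e^{X}ds\,dz,\qquad d\mu_X=kMe^{X-\Phi_y(X)}ds\,dz .
$$

The measure $\mu_X$ is a probability, and Jensen's inequality gives

$$
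\Phi_y(X)-\Phi_y(X')\le\int(X-X')\,d\mu_X .\tag{2.1}
$$

If $|X|\le R(1+|z|)$, each moment of $\mu_X$ is bounded in terms of $R$. For such $X,X'$ and for $a\ge0$, we deduce

$$
X\le X'+a(1+|z|)^3\quad\Longrightarrow\quad\Phi_y(X)\le\Phi_y(X')+C_Ra .\tag{2.2}
$$

We define two operators $\mathcal S\in\{\mathcal A,\mathcal B\}$ by $\mathcal S[f]=\Phi_y(X_{\mathcal S}[f])$, where

$$
X_{\mathcal A}[f]=-s\,\partial_tf(t,y)+\frac{f(t,y+\varepsilon z)-f(t,y)}\varepsilon,\qquad X_{\mathcal B}[f]=\frac{f(t-\varepsilon s,y+\varepsilon z)-f(t,y)}\varepsilon .
$$

Since $\mathcal A[f]=\log F(y,-\partial_tf)+\log\eta_\varepsilon[f]$, equation (1.2) reads $\mathcal A[U_\varepsilon]=0$.

Write $Df=(\partial_tf,\nabla f)$, $\zeta=(-s,z)$ and $P=(q,r)$. Equation (1.3) reads $G(y,DU)=0$, where

$$
G(y,P):=\Phi_y(P\cdot\zeta)=\log F(y,-q)+\log\hat M(r).
$$

**Lemma 2.1 (Convexity).** *For $y\in\mathbb R^n$ and $|\lambda|,|P|\le R$, the functions $\log F(y,\lambda)+C|y|^2-c\lambda^2$ and $G(y,P)+C|y|^2-c|P|^2$ are convex, for suitable $c,C$ depending on $R$.*

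*Proof.* The derivative $\partial^2_\lambda\log F$ is the variance of the density $ke^{\lambda s}/F$. This density is bounded, so its variance is bounded from below. The mixed derivatives of $\log F$ are bounded and $D_y^2\log F\ge-C$. Young's inequality gives the first claim. For the second, $D^2\log\hat M(r)$ is the covariance matrix of a density, so it is positive definite, and it is continuous in $r$. ∎

### 2.2 The comparison principle

Given $t_1$, let $\Omega_0=\{t_1\}\times\mathbb R^n$ if $\mathcal S=\mathcal A$, and $\Omega_0=[t_1-\varepsilon K,t_1]\times\mathbb R^n$ if $\mathcal S=\mathcal B$.

**Lemma 2.2 (Comparison).** *Let $f,g$ be continuous on $\Omega_0\cup([t_1,t_2]\times\mathbb R^n)$, $R$-Lipschitz in $t$, and at bounded distance from the same Lipschitz function. Assume that*

$$
\mathcal S[g]\le\mathcal S[f]+\omega(t)\qquad\text{a.e. for }t_1<t\le t_2,
$$

*where $\omega\ge0$ is nondecreasing. Then, at time $t_2$,*

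$$
f-g\le\sup_{\Omega_0}(f-g)+C_R\Big(\int_{t_1}^{t_2}\omega+\varepsilon\,\omega(t_2)\Big).
$$

*Proof.* Let $\mu=\mu_{X_{\mathcal S}[f]}$. Its marginal in $s$ is $k(s,y)$ times a factor whose values on $[0,K]$ differ by a ratio of at most $e^{RK}$. Hence $\int s\,d\mu\ge c$, with $c$ depending on $R$.

Extend $\omega$ by $\omega(t_2)$ beyond $t_2$. For $\vartheta>0$, set

$$
\psi=f-g-\frac1c\int_{t_1}^{t+\varepsilon K}(\omega+\vartheta),\qquad\bar\psi=\sup\psi .
$$

By (2.1), $\int X_{\mathcal S}[f-g]\,d\mu\ge-\omega(t)$. The integral term in $\psi$ adds at least $s(\omega(t)+\vartheta)/c$ to $X_{\mathcal S}[f-g]$. Therefore $\int X_{\mathcal S}[\psi]\,d\mu\ge\vartheta$ for $t>t_1$.

If $\mathcal S=\mathcal B$, this gives $\psi\le\bar\psi-\varepsilon\vartheta$ for $t>t_1$. If $\mathcal S=\mathcal A$, it gives

$$
\Big(\int s\,d\mu\Big)\partial_t\psi\le\frac{\bar\psi-\psi}\varepsilon-\vartheta,
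$$

so that $\psi(t,y)\le\max(\psi(t_1,y),\bar\psi-\varepsilon\vartheta)$. In both cases, $\bar\psi=\sup_{\Omega_0}\psi\le\sup_{\Omega_0}(f-g)$. We conclude by letting $\vartheta\to0$. ∎

### 2.3 Construction of $U_\varepsilon$ and a priori estimates

Let $\varphi$ satisfy $|\nabla\varphi|+|D^2\varphi|\le k^0$. We call *$\varepsilon$-solution with datum $\varphi$* a continuous function $v$ such that $v(0,\cdot)=\varphi$, $|\partial_tv|\le C$, and either $\mathcal A[v]=0$ for $t>0$ or $\mathcal B[v]=0$ for $t>\varepsilon K$.

**Proposition 2.3.** *For every such $\varphi$, the following holds on each strip $[0,T]\times\mathbb R^n$, with constants uniform in $\varphi$.*

1. *Equation (1.2) has a global solution $U^\varphi_\varepsilon$ with datum $\varphi$. Its time derivative stays between the infimum and the supremum of its initial values. It is uniformly Lipschitz and semi-convex in $y$, and $|U^\varphi_\varepsilon-U^{\tilde\varphi}_\varepsilon|\le\|\varphi-\tilde\varphi\|_\infty$.*

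2. *Along a subsequence, $U^\varphi_\varepsilon$ converges locally uniformly to a function $V^\varphi$. This function is Lipschitz and semi-convex in $(t,y)$, and it solves (1.3) almost everywhere.*

3. *Every $\varepsilon$-solution $v$ with datum $\varphi$ satisfies $|v-V^\varphi|\le C(t^2+\varepsilon)$.*

*Proof.* See section 6. ∎

Since $H$ is convex in $r$, a semi-convex almost everywhere solution is a viscosity solution [CS]. Thus $V_\varepsilon=V^{U^0_\varepsilon}$ and $U=V^{U^0}$. The proofs below use only the properties listed in the proposition.

## 3 Asymptotics of the corrector - Proof of Theorem 1.2

### 3.1 The age profile

The function $w=p_\varepsilon e^{U_\varepsilon/\varepsilon}$ solves the linear problem obtained by deleting $\rho_\varepsilon$ from (1.1). Since $b$ is bounded, this problem is well posed in $L^1$ and preserves order [P]. Indeed, a subsolution $\tilde w$ satisfies

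$$
\varepsilon\frac d{dt}\iint\tilde w^+\le\|b\|_\infty\iint\tilde w^+ .
$$

Let $w_*$ be the solution with datum $w_*^0=Q(x,y,\eta^0_\varepsilon)e^{U^0_\varepsilon/\varepsilon}$. This datum is continuous and satisfies the boundary condition, so $w_*$ is continuous. By comparison, $w\asymp w_*$. We set

$$
W_\varepsilon=\varepsilon\log\int b\,w_*\,dx,\qquad B(t,y)=A(0,y)\,w_*(t,0,y).
$$

**Lemma 3.1.** *The function $W_\varepsilon$ is an $\varepsilon$-solution with datum $U^0_\varepsilon$. Moreover,*

$$
-\overline\Lambda\le\partial_tW_\varepsilon\le-\underline\Lambda,\qquad B\asymp e^{W_\varepsilon/\varepsilon},\qquad B\,\pi e^{\underline\Lambda\tau}\le w_*\le B\,\pi e^{\overline\Lambda\tau}.
$$

*Proof.* The functions $e^{-\overline\Lambda t/\varepsilon}w^0_*$ and $e^{-\underline\Lambda t/\varepsilon}w^0_*$ are a subsolution and a supersolution. Hence they enclose $w_*(h)$ at any time $t=h$. The problem is linear and autonomous, so evolving these inequalities for a time $t$ gives

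$$
e^{-\overline\Lambda h/\varepsilon}w_*(t)\le w_*(t+h)\le e^{-\underline\Lambda h/\varepsilon}w_*(t).
$$

This bounds $\partial_tW_\varepsilon$. Inserted in the equation, it also gives

$$
\underline\Lambda w_*\le\partial_x[Aw_*]+d\,w_*\le\overline\Lambda w_* .
$$

Integrating in $x$ yields the bounds on $w_*$. Multiplying these by $b$ and integrating, we find $BF(y,\underline\Lambda)\le e^{W_\varepsilon/\varepsilon}\le BF(y,\overline\Lambda)$.

We have $W_\varepsilon(0,\cdot)=U^0_\varepsilon$ because $\int bQ\,dx=1$. Along characteristics, $w_*(t,x,y)=\pi B(t-\varepsilon\tau,y)$ whenever $t\ge\varepsilon\tau$. Hence, for $t>\varepsilon K$,

$$
e^{W_\varepsilon(t,y)/\varepsilon}=\int k(s,y)B(t-\varepsilon s,y)\,ds=\iint k(s,y)M(z)\,e^{W_\varepsilon(t-\varepsilon s,y+\varepsilon z)/\varepsilon}ds\,dz .
$$

This is the equation $\mathcal B[W_\varepsilon]=0$. ∎

Since $w\asymp w_*$, we have

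$$
\Gamma_\varepsilon\asymp e^{(W_\varepsilon-U_\varepsilon)/\varepsilon}.\tag{3.1}
$$

The pointwise bounds in statement 1 follow from the lemma. The integral bounds follow from $\int\pi e^{\overline\Lambda\tau}dx\le1/|\overline\Lambda|$ and $\Gamma_\varepsilon\le\|b\|_\infty\int p_\varepsilon dx$.

### 3.2 The amplitude before singularities

Let $u$ be the solution in statement 2, and let $v$ be $U_\varepsilon$ or $W_\varepsilon$. Taylor's formula gives

$$
|X_{\mathcal S}[u]-Du\cdot\zeta|\le C\varepsilon(1+|z|)^2,
$$

so $|\mathcal S[u]|\le C\varepsilon$ by (2.2). For $t\le\varepsilon K$ we have $|v-u|\le C\varepsilon$, because both functions are Lipschitz in time with the same datum. Lemma 2.2, applied in both directions, extends this bound to $[0,T]$. By (3.1), statement 2 is proved.

### 3.3 The amplitude at all times

Statement 3 follows from (3.1) and the next proposition, applied to $v=U_\varepsilon$ and to $v=W_\varepsilon$.

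**Proposition 3.2.** *Let $v$ be an $\varepsilon$-solution with datum $\varphi$, and let $V=V^\varphi$. For $t\le T$,*

$$
-C\varepsilon\le v-V\le C\varepsilon\log\big(2+\min(\Theta[V],1/\varepsilon)\big).
$$

*Proof.* Set $t_1=\varepsilon K+\sqrt{\varepsilon(1+T)}$. By Proposition 2.3, $|v-V|\le C\varepsilon$ for $t\le t_1$. It remains to treat times $t_0\in(t_1,T]$.

*Lower bound.* At almost every point, semi-convexity gives

$$
X_{\mathcal S}[V]\ge DV\cdot\zeta-C\varepsilon(1+|z|)^2 .
$$

Thus $\mathcal S[V]\ge-C\varepsilon$ by (2.2), and Lemma 2.2 yields $V-v\le C\varepsilon$.

*Mollification.* Let $\chi$ be a probability density on $\mathbb R^{n+1}$ which is the square of a smooth even function supported in the unit ball. Then $|\nabla\chi|\le C\sqrt\chi$. Define

$$
\tilde V(\xi,\delta)=\int\chi(h)V(\xi+\delta h)\,dh,\qquad\bar P=D_\xi\tilde V,\qquad\sigma^2=\int\chi(h)\,|DV(\xi+\delta h)-\bar P|^2dh .
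$$

We apply Jensen's inequality to the convex function of Lemma 2.1. Since $G$ vanishes at $(y',DV(t',y'))$ for almost every $(t',y')$, we obtain

$$
G(y,\bar P)\le C\delta^2-c\,\sigma^2 .\tag{3.2}
$$

Next, with derivatives taken in all the variables $(\xi,\delta)$,

$$
|\partial_\delta\tilde V|\le\sigma\le C,\qquad|D^2\tilde V|\le C\sigma/\delta,\qquad|D^3\tilde V|\le C/\delta^2 .\tag{3.3}
$$

Indeed, the first derivatives of $\tilde V$ are sums of terms $\int\theta(h)\,\partial_jV(\xi+\delta h)\,dh$, with $\theta=\chi$ or $\theta=h_j\chi$. Each further differentiation produces a factor $1/\delta$ and replaces $\theta$ by $-\partial_i\theta$ or $-\operatorname{div}(h\theta)$. This gives the last bound. The kernels occurring in $\partial_\delta\tilde V$ and $D^2\tilde V$ have zero integral and are $O(\sqrt\chi)$. We may therefore replace $DV$ by $DV-\bar P$ in these terms, and the Cauchy-Schwarz inequality gives the other bounds.

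*The barrier.* Fix $\kappa\in[1,1/\varepsilon]$. For $t_1-\varepsilon K\le t\le t_0$, set

$$
\delta(t)^2=\varepsilon\,(\kappa^{-1}+t_0-t),\qquad\phi(t,y)=\tilde V\big((t,y),\delta(t)\big).
$$

Then $\varepsilon\le\delta(t)\le\sqrt{\varepsilon(1+T)}\le t$, so $\phi$ is well defined. We also have $|\delta'|\le\varepsilon/\delta\le1$, $|\delta''|\le1/\delta$ and $|\delta'''|\le1/\delta^2$. The chain rule and (3.3) give

$$
|D\phi-\bar P|\le\sigma\varepsilon/\delta,\qquad|D^2\phi|\le C\sigma/\delta,\qquad|D^3\phi|\le C/\delta^2 .
$$

We expand $X_{\mathcal S}[\phi]$ to second order at $(t,y)$. The remainder involves only times $t'\le t$, for which $\delta(t')\ge\delta(t)$. By (2.2), (3.2) and Young's inequality,

$$
\mathcal S[\phi]\le C\delta^2-c\,\sigma^2+C\sigma\frac\varepsilon\delta+C\frac{\varepsilon^2}{\delta^2}\le C\frac{\varepsilon^2}{\delta(t)^2}=:\omega(t).
$$

The last step also uses $\delta^2\le C\varepsilon$. The function $\omega$ is nondecreasing, and

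$$
\int_{t_1}^{t_0}\omega\le C\varepsilon\log(1+\kappa T),\qquad\varepsilon\,\omega(t_0)\le C\varepsilon .
$$

For $t\le t_1$, semi-convexity gives $\phi\ge V-C\delta^2\ge v-C\varepsilon$. By Lemma 2.2,

$$
v(t_0,y)\le\phi(t_0,y)+C\varepsilon\log(2+\kappa).
$$

*Choice of $\kappa$.* Write $\Theta=\Theta[V](t_0,y)$. Since $\chi$ is even and $V$ is Lipschitz,

$$
\phi(t_0,y)-V(t_0,y)\le\min\big(\Theta\,\varepsilon/\kappa,\ C\sqrt{\varepsilon/\kappa}\big).
$$

For $\kappa=\min(1+\Theta,1/\varepsilon)$, the right-hand side is at most $C\varepsilon$. ∎

### 3.4 Asymptotics of $p_\varepsilon$

Proposition 3.2 shows that the whole family $U^\varphi_\varepsilon$ converges to $V^\varphi$. By Proposition 2.3, we then have $|V_\varepsilon-U|\le\|U^0_\varepsilon-U^0\|_\infty$. Using Proposition 3.2 again,

$$
U_\varepsilon\to U\quad\text{and}\quad W_\varepsilon\to U\qquad\text{uniformly on }[0,T]\times\mathbb R^n .\tag{3.4}
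$$

The functions $U_\varepsilon(t,\cdot)$ are uniformly Lipschitz and semi-convex. At a point where $U(t,\cdot)$ is differentiable, their subgradients at points tending to $y$ therefore converge to $\nabla U(t,y)$. Hence

$$
\frac{U_\varepsilon(t,y+\varepsilon z)-U_\varepsilon(t,y)}\varepsilon\to z\cdot\nabla U(t,y).
$$

By dominated convergence,

$$
\eta_\varepsilon[U_\varepsilon]\to\eta,\qquad\Lambda_\varepsilon:=-\partial_tU_\varepsilon\to\Lambda(y,\eta)\qquad\text{boundedly and a.e.}\tag{3.5}
$$

We now prove statement 4. The boundary value $\beta_\varepsilon=A(0,y)p_\varepsilon(t,0,y)$ satisfies $\beta_\varepsilon\asymp\Gamma_\varepsilon$. Along a subsequence, $\mathbf 1_E\beta_\varepsilon$ thus converges weakly-$\star$ to some $\beta\in L^\infty$. Along characteristics,

$$
p_\varepsilon(t+\varepsilon\tau,x,y)=\beta_\varepsilon(t,y)\,\pi\,\exp\int_0^\tau\Lambda_\varepsilon(t+\varepsilon s,y)\,ds .
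$$

The exponential is at most $1$. By (3.5) and the continuity of translations, it tends to $e^{\tau\Lambda(y,\eta)}$ in $L^1_{loc}$. Hence $\mathbf 1_E(t,y)\,p_\varepsilon(t+\varepsilon\tau,x,y)$ converges weakly-$\star$ to $\gamma Q$, with $\gamma=\beta/\eta$.

Translating the test functions, we see that $\mathbf 1_E(t-\varepsilon\tau,y)\,p_\varepsilon(t,x,y)$ has the same limit. This function and $\mathbf 1_Ep_\varepsilon$ are uniformly bounded, and they differ on a set whose measure tends locally to zero. So $\mathbf 1_Ep_\varepsilon$ also converges to $\gamma Q$, which completes the proof of Theorem 1.2. ∎

## 4 Unbounded correctors - Proof of Theorem 1.1

### 4.1 The data

Take $n=1$, $A=d=1$, and let $M$ be the standard Gaussian. Set $b(x)=e^{2x}\nu(x)$, where $\nu$ is a smooth probability density with compact support in $(0,\infty)$. Then $k(s)=e^s\nu(s)$ and $\Lambda(1)=-1$.

For $P=(H(r),r)$, the measure $\mu_{P\cdot\zeta}$ is a product. Its $z$-marginal is Gaussian with mean $r$ and variance $1$. Its $s$-marginal has a mean $\bar s(r)$ and a variance $\Sigma(r)$, and equals $\nu$ when $r=0$. Differentiating $G(H(r),r)=0$ twice, we get

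$$
r=\bar sH',\qquad\bar sH''=\int(z-sH')^2d\mu_{P\cdot\zeta}=1+r^2\Sigma/\bar s^2 .\tag{4.1}
$$

We consider two choices of $\nu$.

* If $\nu$ is supported in $[1,2]$, then $\Sigma(0)\le\frac14<\bar s(0)^2$.
* If $\nu$ has mass $\frac34$ close to $0$ and mass $\frac14$ close to $1$, then $\Sigma(0)$ is close to $\frac3{16}$ and $\bar s(0)^2$ is close to $\frac1{16}$. Thus $\Sigma(0)>\bar s(0)^2$.

In each case, fix $r_0>0$ so small that $\bar s^2-\Sigma$ keeps a strict sign on $[-r_0,r_0]$, and that $\Lambda(\eta)\in[-2,-\frac12]$ whenever

$$
\int Me^{-r_0|z|}dz\le\eta\le\int Me^{r_0|z|}dz .
$$

Let $\varphi$ be smooth, with $\max\varphi=0$. We require that $\varphi'$ equals $r_0$ on a left half-line, then decreases to $-r_0$, then increases to $-r_0/2$, and then remains constant. Set

$$
U^0_\varepsilon=\varphi+c_\varepsilon,\qquad c_\varepsilon=-\varepsilon\log\int e^{\varphi/\varepsilon}dy,\qquad p_\varepsilon(0,x,y)=Q(x,\eta^0_\varepsilon(y)).
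$$

Then $c_\varepsilon\to0$, $\int e^{U^0_\varepsilon/\varepsilon}dy=1$ and $\Lambda(\eta^0_\varepsilon)\in[-2,-\frac12]$. The coefficients are smooth and independent of $y$, and $b$ has compact support. All the assumptions of [NP] and of section 1.5 are therefore satisfied.

### 4.2 The characteristics

The characteristic of (1.3) issued from $y_0$ carries the slope $r=\varphi'(y_0)$. Its position and its Jacobian are

$$
y=y_0-tH'(r),\qquad J=1-tH''(r)\varphi''(y_0).
$$

By (4.1), $H''>0$. So the function $H''(\varphi')\varphi''$ has a positive maximum, which we call $1/t_*$, at some point $y_*$. Since $\varphi''(y_*)>0$, the slope $r_*=\varphi'(y_*)$ lies in $[-r_0,-r_0/2]$. In particular, $r_*\ne0$.

Fix $t_2<t_*$. On $[0,t_2]\times\mathbb R$, the characteristics define a smooth solution $u$ with datum $\varphi$. All derivatives of $u$ and of $\log J$, viewed as functions of $(t,y)$, are bounded there. With $\mathcal D=\partial_t-H'(u_y)\partial_y$ and $u_{yy}=\varphi''(y_0)/J$, we have

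$$
\mathcal Du_y=0,\qquad\mathcal D\log J=-H''u_{yy},\qquad u_{ty}=H'u_{yy},\qquad u_{tt}=H'^2u_{yy}.\tag{4.2}
$$

### 4.3 The two expansions

Let $g$ be smooth with bounded derivatives. By Taylor's formula and (4.2), up to errors $O(\varepsilon^2(1+|z|)^3)$,

$$
\begin{aligned}
X_{\mathcal A}[u+\varepsilon g]&=Du\cdot\zeta+\varepsilon\big(Dg\cdot\zeta+\tfrac12z^2u_{yy}\big),\\
X_{\mathcal B}[u+\varepsilon g]&=Du\cdot\zeta+\varepsilon\big(Dg\cdot\zeta+\tfrac12(z-sH')^2u_{yy}\big).
\end{aligned}
$$

In both cases, the difference $\Delta=X_{\mathcal S}[u+\varepsilon g]-Du\cdot\zeta$ is $O(1+|z|)$ and also $O(\varepsilon(1+|z|)^2)$. Since $|e^\Delta-1-\Delta|\le\Delta^2e^{|\Delta|}$ and $G(Du)=0$, we obtain

$$
\mathcal S[u+\varepsilon g]=\log\int e^\Delta d\mu_{Du\cdot\zeta}=\varepsilon\big(-\bar s\,\mathcal Dg+\tfrac12a_{\mathcal S}\,u_{yy}\big)+O(\varepsilon^2).
$$

Here $r=u_y$ and, by (4.1),

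$$
a_{\mathcal A}=1+r^2,\qquad a_{\mathcal B}=1+r^2\Sigma/\bar s^2=\bar sH'' .
$$

These coefficients are constant along characteristics. By (4.2), the choice

$$
g_{\mathcal S}=-\frac{a_{\mathcal S}}{2a_{\mathcal B}}\log J
$$

therefore gives $|\mathcal S[u+\varepsilon g_{\mathcal S}]|\le C(t_2)\,\varepsilon^2$.

Let $v=U_\varepsilon-c_\varepsilon$ if $\mathcal S=\mathcal A$, and $v=W_\varepsilon-c_\varepsilon$ if $\mathcal S=\mathcal B$. For $t\le\varepsilon K$, we have $g_{\mathcal S}=O(\varepsilon)$ and $|v-u|\le C_1\varepsilon$. The constant $C_1$ does not depend on $t_2$, because $|\partial_tv|\le2$ and $|u_t|\le\max_{|r|\le r_0}|H(r)|$. Lemma 2.2 gives

$$
|v-u-\varepsilon g_{\mathcal S}|\le C_1\varepsilon+C(t_2)\,\varepsilon^2\qquad\text{on }[0,t_2]\times\mathbb R .
$$

Here $w=w_*$, so $\Gamma_\varepsilon=e^{(W_\varepsilon-U_\varepsilon)/\varepsilon}$ exactly. Subtracting the two estimates, we find

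$$
\big|\log\Gamma_\varepsilon-\alpha(r)\log J\big|\le2C_1+C(t_2)\,\varepsilon,\qquad\alpha(r)=\frac{a_{\mathcal A}-a_{\mathcal B}}{2a_{\mathcal B}}=\frac{r^2(\bar s^2-\Sigma)}{2(\bar s^2+r^2\Sigma)} .\tag{4.3}
$$

On the line $Y(t)=y_*-tH'(r_*)$, we have $J=1-t/t_*$. The exponent $\alpha=\alpha(r_*)$ is positive for the first choice of $\nu$ and negative for the second. By section 3.1, $\int p_\varepsilon dx\asymp\Gamma_\varepsilon$, and $p_\varepsilon\asymp\Gamma_\varepsilon$ for $x$ in the support of $b$. Since $t_2<t_*$ is arbitrary, Theorem 1.1 is proved. ∎

**Remark 4.1.** Estimate (4.3) holds uniformly in $(t,y)\in[0,t_2]\times\mathbb R$, so the failure cannot be removed by discarding a null set. Every local weak-$\star$ limit $\gamma$ is comparable to $J^{\alpha(r)}$ for $t<t_*$, and it is not in $L^\infty$ when $\alpha<0$. Along $Y$, we have $u_{yy}\asymp1/J$. The amplitude thus behaves like a power of the second derivative, which is the type of dependence allowed by statement 3 of Theorem 1.2.

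## 5 Concentration of the population density - Proof of Theorem 1.3

Set $Z(t)=\int e^{W_\varepsilon(t,y)/\varepsilon}dy$. By section 3.1 and the assumptions on the initial conditions,

$$
\iint w\,dx\,dy\asymp Z\asymp\varepsilon Z',\qquad Z(0)\asymp1 .
$$

Since $\rho_\varepsilon e^{\int_0^t\rho_\varepsilon/\varepsilon}=\iint w$, integration in time gives

$$
e^{\int_0^t\rho_\varepsilon/\varepsilon}=1+\frac1\varepsilon\int_0^t\iint w\asymp Z(0)+\int_0^tZ'=Z(t).
$$

Therefore $\rho_\varepsilon\asymp1$. By (3.4),

$$
\int_0^t\rho_\varepsilon=\varepsilon\log Z(t)+O(\varepsilon)=\log\big\|e^{U(t,\cdot)}\big\|_{L^{1/\varepsilon}}+o(1).
$$

For a fixed small $\varepsilon_1$, the difference $U(t,\cdot)-U^0_{\varepsilon_1}$ is bounded, so $e^{U(t,\cdot)}\in L^{1/\varepsilon_1}$. The norms above thus converge to the supremum norm, and $\int_0^t\rho_\varepsilon\to\sup U(t,\cdot)$. The convergence is locally uniform in $t$ because $\rho_\varepsilon$ is bounded, and it identifies the weak-$\star$ limit of $\rho_\varepsilon$.

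Finally, Lemma 3.1 gives

$$
m_\varepsilon\le C\exp\frac{W_\varepsilon-\int_0^t\rho_\varepsilon}\varepsilon .
$$

The numerator converges locally uniformly to $U-\sup U(t,\cdot)$, which proves the last assertion. ∎

## 6 Construction and estimates of $U_\varepsilon$ - Proof of Proposition 2.3

**Existence and Lipschitz bounds.** Equation (1.2) is an ordinary differential equation in $\varphi+C_b(\mathbb R^n)$, and its right-hand side is Lipschitz on bounded sets. It thus has a unique maximal solution $v=U^\varphi_\varepsilon$.

Let $q_-$ and $q_+$ be the infimum and the supremum of $\partial_tv(0,\cdot)$. They are bounded in terms of $k^0$. We have $\mathcal A[\varphi+q_-t]\ge0\ge\mathcal A[\varphi+q_+t]$, so Lemma 2.2 gives

$$
\varphi+q_-t\le v\le\varphi+q_+t .
$$

Hence $v$ is global. The same lemma with $\omega=0$ gives the contraction estimate. Comparing $v$ with its time translates gives $q_-\le\partial_tv\le q_+$.

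The translate $v(t,y+h')$ satisfies $|\mathcal A[v(\cdot,\cdot+h')]|\le C|h'|$, because $\nabla_y\log F$ is bounded. Lemma 2.2 then gives the Lipschitz bound in $y$.

**Short times.** The function $H^0(y)=H(y,\nabla\varphi(y))$ is bounded and Lipschitz. Set $\phi=\varphi+tH^0$ and $P=(H^0,\nabla\varphi)$. Then $G(y,P)=0$ and

$$
|X_{\mathcal S}[\phi]-P\cdot\zeta|\le C(t+\varepsilon)(1+|z|)^2 .
$$

Thus $|\mathcal S[\phi]|\le C(t+\varepsilon)$ by (2.2). Any $\varepsilon$-solution $\tilde v$ with datum $\varphi$ is within $C\varepsilon$ of $\phi$ for $t\le\varepsilon K$. By Lemma 2.2,

$$
|\tilde v-\varphi-tH^0|\le C(t^2+\varepsilon).\tag{6.1}
$$

**Semi-convexity.** Let $h=(h_0,h')$ with $h_0\ge0$. For $t\ge h_0$, set

$$
g(\xi)=\tfrac12\big(v(\xi+h)+v(\xi-h)\big).
$$

The map $f\mapsto\log\eta_\varepsilon[f]$ is convex by Hölder's inequality, and $\log F+C|y|^2$ is convex by Lemma 2.1. Since $\mathcal A[v]$ vanishes at $\xi\pm h$, we obtain $\mathcal A[g]\le C|h|^2$. Lemma 2.2 gives

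$$
v-g\le\sup_{t=h_0}(v-g)+C|h|^2 .
$$

If $h_0=0$, the supremum is at most $k^0|h|^2$. This proves the semi-convexity in $y$ and completes statement 1.

In general, (6.1) and the Lipschitz bound on $H^0$ show that, at $t=h_0$,

$$
v-g\le k^0|h'|^2+h_0\,|H^0(y)-H^0(y+h')|+C(h_0^2+\varepsilon)\le C(|h|^2+\varepsilon).
$$

Therefore

$$
v(\xi+h)+v(\xi-h)-2v(\xi)\ge-C(|h|^2+\varepsilon).\tag{6.2}
$$

**Passage to the limit.** By Ascoli's theorem, a subsequence of $U^\varphi_\varepsilon$ converges locally uniformly to a function $V^\varphi$. This limit is Lipschitz on each strip, and it is semi-convex in $(t,y)$ by (6.2).

The argument leading to (3.5) uses only locally uniform convergence, together with the Lipschitz and semi-convexity bounds in $y$. It gives $\partial_tU^\varphi_\varepsilon\to H(y,\nabla V^\varphi)$ boundedly and almost everywhere. Hence $V^\varphi$ solves (1.3) almost everywhere, which is statement 2.

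Passing to the limit in (6.1) gives $|V^\varphi-\varphi-tH^0|\le Ct^2$. Together with (6.1), this proves statement 3. ∎
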